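\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\St}{St}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ee}{\mathbf e}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{A Casselman--Shalika formula for newvectors in the Shalika model of $\GL_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Casselman--Shalika formula for the Shalika model of $\GL_{2n}$ from unramified representations to all irreducible generic representations, with an arbitrary twisting character. The Shalika function of the newvector is computed on the mirabolic and Siegel parabolic subgroups, in closed form, in terms of the standard $L$-factor. It never vanishes identically there, and for an unramified twisting character it is a test vector for the Friedberg--Jacquet integral. There is no hypothesis of unitarity, and none on the characteristic of the field.
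\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field, $m=2n$ and $G=\GL_m(F)$. Fix an additive character $\psi$ whose conductor is the ring of integers $\oo$, and a character $\eta$ of $F^\times$. The Shalika subgroup $S\subset G$ and its character $\chi$ are given by
\[
s=u(X)\begin{pmatrix}h&\\&h\end{pmatrix},\qquad u(X)=\begin{pmatrix}1&X\\&1\end{pmatrix},\qquad \chi(s)=\eta(\det h)\psi(\tr X),
\]
with $h\in\GL_n(F)$ and $X\in\Mat_n(F)$. A \emph{Shalika functional} on a smooth representation $\pi$ is an element $\Lambda$ of $\Hom_S(\pi,\chi)$. For irreducible $\pi$ it is unique up to a scalar \cite{JR,ChS,Na}.

For unramified $\pi$, Sakellaridis \cite{Sa1} computed $\Omega(g)=\Lambda(\pi(g)v)$, with $v$ the spherical vector, as a sum over the Weyl group of $\operatorname{Sp}_{2n}$. In a ramified generic representation the role of $v$ is taken by the newvector of \cite{JPSS}. Its Whittaker function on the mirabolic subgroup was found by Matringe \cite{M1} and Miyauchi \cite{Mi}, extending Shintani's formula \cite{Sh}. We prove the corresponding extension of the formula of Sakellaridis. The answer is a sum over the full symmetric group when $\eta$ is unramified, and a single Schur polynomial when $\eta$ is ramified.

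The closest earlier results are the following. Grobner and Matringe \cite{GM} showed that $\Omega(1)\neq0$ when $\pi$ is unitary and $\eta$ is unramified. Jo \cite{Jo} evaluated the Jacquet--Shalika period of the newvector for non-unitary $\pi$ too. He identified it with the Shalika functional in the unitary case, and anticipated that unitarity is unnecessary; Proposition \ref{mirunique} gives the uniqueness statement needed for this. For supercuspidal $\pi$, and conditionally when $L(s,\pi)=1$, Okazaki \cite{O} gave a method for finding the values of $\Omega$ on the mirabolic subgroup. He showed that for ramified $\eta$ its support there is one double coset. Dimitrov and Jorza \cite{DJ} constructed explicit test vectors of Siegel parahoric level. We know of no earlier closed formula for general ramified $\pi$.

One would like to imitate the Whittaker case and let some Satake parameters tend to zero. The formula of \cite{Sa1} does not allow this, because its parameters come in inverse pairs. We therefore replace $S$ by its intersection $H$ with the mirabolic subgroup, the group which underlies the integral of Jacquet and Shalika \cite{JS}. Unramified principal series in general position have a unique $(H,\chi)$-functional, and we compute its spherical function by the method of Casselman and Shalika \cite{C,CS}, in Hironaka's form \cite{H}. This step follows the pattern of \cite{Sa1} and of the general theory in \cite{Sa2}. The result is polynomial in $2n$ independent parameters, which can then be specialized. It remains to show that the newvector is proportional to the specialization, and that the constant is not zero.

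Section \ref{secprelim} contains the statement, and section \ref{seccosets} the double cosets. Sections \ref{secdual} and \ref{secmir} prove the non-vanishing. The spherical function is computed in sections \ref{secopen} and \ref{secfe}, and specialized in section \ref{secnew}. In section \ref{secremark} we determine $\Omega$ on all of $G$ when $\eta$ is unramified and the conductor is one, and explain why the $L$- and $\epsilon$-factors cannot do so in general.

\section{Preliminaries and statement of the result}\label{secprelim}

Let $\pp=\varpi\oo$ be the maximal ideal, $q=|\oo/\pp|$ and $t=q^{-1}$. Twisting $\pi$ by an unramified character, \emph{we assume throughout that $\eta(\varpi)=1$}. Let $r\ge0$ be the exponent of the conductor of $\eta$; thus $r=0$ means $\eta=1$.

We write $\ee_i$ for the standard row vectors, $P\subset G$ for the group of matrices with last row $\ee_m$, and $Q$ for the upper parabolic of type $(n,n)$. Put $K=\GL_m(\oo)$, $P_0=P\cap K$ and $H=S\cap P$. The modular character of the upper Borel subgroup is $\delta$. The Weyl group is $W$, with simple reflections $w_i=(i,i+1)$ and longest element $w_l$. For $\lambda\in\mathbb Z^m$ let $\varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_m})$. We call $\lambda$ dominant if it is non-increasing.

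Let $K_1(c)\subset K$ consist of the matrices whose last row is $\ee_m$ modulo $\pp^c$, and let $K_0(c)=\oo^\times K_1(c)$. If $\pi$ is irreducible and either generic or unramified, there is a least $c\ge0$ with $\pi^{K_1(c)}\ne0$, and this space is a line \cite{JPSS,M1}. A generator $v$ is a \emph{newvector}. Write
\[
L(s,\pi)=\prod_{i=1}^m(1-\alpha_iq^{-s})^{-1},\qquad \alpha=(\alpha_1,\dots,\alpha_m)\in\mathbb C^m,
\]
completing the list with zeros. If $c=0$ then $\alpha$ is the Satake parameter, and if $c>0$ we can take $\alpha_m=0$.

Let $\gamma\in\GL_n(\oo)$ be the identity matrix with its last row replaced by $(1,\dots,1)$, let $J_n$ be the antidiagonal permutation matrix, and put $\xi=\diag(\gamma,\gamma J_n)$. We shall see that $P$ is the union of the double cosets $Hg_\lambda P_0$, where
\begin{equation}\label{reps}
g_\lambda=\xi\varpi^\lambda k_\lambda\in P,\qquad \lambda_1\ge\dots\ge\lambda_n,\quad\lambda_{n+1}\ge\dots\ge\lambda_m=0.
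\end{equation}
Here $k_\lambda\in K$ is the identity matrix with its last row replaced by
\[(0,\dots,0,-\varpi^{\lambda_{n+1}},\dots,-\varpi^{\lambda_{m-1}},1).\]
For $\lambda=(\mu,0,\dots,0)$ with $\mu\in\mathbb Z^n$ we have $g_\lambda\in H\diag(\varpi^\mu,1_n)P_0$, which gives the representatives used in \cite{Sa1}.

Let $\mathcal A=\sum_{w\in W}\operatorname{sgn}(w)w$, acting on functions of $x=(x_1,\dots,x_m)$, and set
\[
\rho=(m-1,\dots,1,0),\qquad \kappa=(m-2,\dots,n,n-1,n-1,n-2,\dots,0).
\]
Thus $\kappa_i$ is the number of $j\ne i$ with $i+j\le m$. Define
\begin{gather*}
\Theta(x)=\prod_{\substack{i<j\\ i+j\le m}}(1-x_i^{-1}x_j^{-1})\prod_{\substack{i<j\\ i+j>m}}(1-tx_ix_j),\\
R_\lambda(x)=\frac{\mathcal A(x^{\lambda+\rho}\Theta)}{\mathcal A(x^\rho)},\qquad s_\lambda(x)=\frac{\mathcal A(x^{\lambda+\rho})}{\mathcal A(x^\rho)}.
\end{gather*}
Since $\rho_i\geq\kappa_i$, both are symmetric \emph{polynomials} when $\lambda$ is a partition. The elementary and complete symmetric polynomials are denoted $e_i$ and $h_i$.

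\begin{theorem}\label{main}
Let $\pi$ be an irreducible representation of $G$, generic or unramified, with a Shalika functional $\Lambda\neq0$. Let $v$ be a newvector and $\Omega(g)=\Lambda(\pi(g)v)$. Then $\Omega(g_{r\kappa})\ne0$. For $\lambda$ as in \eqref{reps}, $\Omega(g_\lambda)=0$ unless $\lambda-r\kappa$ is dominant. If it is dominant, then:
\begin{enumerate}
\item for $\eta$ unramified, $\Omega(g_0)=\Omega(1)$ and
\[
\Omega(g_\lambda)=\Omega(1)\,\delta^{\frac12}(\varpi^\lambda)\,\frac{R_\lambda(\alpha)}{(1-t^n\alpha_1\cdots\alpha_m)\prod_{i=1}^{n-1}(1-t^i)};
\]
\item for $\eta$ ramified,
\[
\Omega(g_\lambda)=\Omega(g_{r\kappa})\,\delta^{\frac12}(\varpi^{\lambda-r\kappa})\,s_{\lambda-r\kappa}(\alpha).
\]
\end{enumerate}
\end{theorem}

The product $\alpha_1\cdots\alpha_m$ in (1) is $0$ or $1$. The theorem determines $\Omega$ on $SPK_0(c)=QK_0(c)$, which is all of $G$ when $c=0$. For example, if $n=2$, $\eta=1$ and $\pi$ is ramified, it gives
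\[\Omega(\diag(\varpi,1,1,1))=q^{-3/2}\bigl(e_1(\alpha)-te_3(\alpha)\bigr)\Omega(1).\]

To recover the unramified formula, let $x=(y_1,\dots,y_n,y_n^{-1},\dots,y_1^{-1})$; we call such $x$ \emph{self-dual}. Then $\Theta(wx)=0$ if some inverse pair occupies positions $i,j$ with $i+j\le m$. The $n$ sums $i+j$ have average $m+1$, so the only surviving $w$ are those in the Weyl group $\Gamma$ of $\operatorname{Sp}_{2n}$. With $\mu_i=\lambda_i-\lambda_{m+1-i}$ we get
\begin{equation}\label{selfdual}
R_\lambda(x)=(1-t)^n\sum_{w\in\Gamma}w\Biggl(\frac{y^\mu}{\prod_i(1-y_i^{-2})}\prod_{i<j}\frac{(1-ty_i^{-1}y_j)(1-ty_i^{-1}y_j^{-1})}{(1-y_i^{-1}y_j)(1-y_i^{-1}y_j^{-1})}\Biggr).
\end{equation}
Up to a factor independent of $\mu$, this is the alternating sum of \cite[Theorem 2.1]{Sa1}. We shall use a standard property of the sum over $\Gamma$ \cite[\S10]{Mac1}. For a partition $\mu$ it equals $\sum t^{l(w)}$, taken over the permutations $w$ of $n$ letters fixing $\mu$, times the orbit sum of $y^\mu$, plus orbit sums of lower weights. In particular these sums are linearly independent, and $R_0(x)=\prod_{i=1}^n(1-t^i)$ for self-dual $x$.

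\begin{corollary}\label{test}
If $\eta$ is unramified, the newvector is a test vector for the integral of Friedberg and Jacquet \cite{FJ}. Namely, if $\GL_n(\oo)$ has volume $1$, then as power series in $q^{-s}$,
\[
\int_{\GL_n(F)}\Omega\begin{pmatrix}g&\\&1\end{pmatrix}|\det g|^{s-\frac12}\,dg=\Omega(1)L(s,\pi),\qquad \Omega(1)\ne0.
\]
\end{corollary}

\section{Double cosets and vanishing results}\label{seccosets}

We identify right $P_0$-invariant functions on $P$ with right $K$-invariant functions on $PK$, so that $g_\lambda$ can be replaced by $\xi\varpi^\lambda$. A function $\Omega$ on $G$ or on $PK$ is \emph{$H$-spherical} if $\Omega(hgk)=\chi(h)\Omega(g)$ for $h\in H$, $k\in K$. The following parametrization is that of the mirabolic affine Grassmannian \cite{FGT}.

\begin{lemma}\label{cartan}
$G$ is the union of the sets $H\xi\varpi^\lambda K$ with $\lambda_i\ge\lambda_{i+1}$ for $i\ne n$. The subset $PK$ is the union of those with $\lambda_m=0$.
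\end{lemma}

\begin{proof}
By the Iwasawa decomposition, each double coset contains some $\diag(g_1,g_2)$. It is determined by the $\GL_n(F)$-orbit of the triple
\[(L_1,L_2,\ee_n),\qquad L_i=\oo^ng_i^{-1}.\]
There is a basis $(f_i)$ of $F^n$ with
\begin{equation}\label{basis}
\ee_n=\sum f_i,\qquad L_1=\bigoplus\pp^{-a_i}f_i,\qquad L_2=\bigoplus\pp^{-b_i}f_i.
\end{equation}
Indeed, take a basis adapted to both lattices, move it slightly so that no coordinate of $\ee_n$ vanishes, and rescale. The numbers $\min a_i$ and $\min b_i$ do not depend on the basis, so we can minimize $\sum(a_i+b_i)$. If $a_i>a_j$ and $b_i>b_j$, replacing $f_j$ by $f_j-\varpi^{-1}f_i$ and $f_i$ by $(1+\varpi^{-1})f_i$ would lower this sum. So the basis can be ordered with $a$ non-increasing and $b$ non-decreasing. The triple is then that of $\xi\varpi^\lambda$, with $\lambda=(a_1,\dots,a_n,b_n,\dots,b_1)$ and $f_i=\ee_i\gamma^{-1}$. Finally, $PK$ consists of the matrices whose last row is integral and primitive.
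\end{proof}

\begin{lemma}\label{vanish}
For $\lambda$ as in Lemma \ref{cartan}, an $H$-spherical function vanishes at $g=\xi\varpi^\lambda$ unless $\lambda-r\kappa$ is dominant.
\end{lemma}

\begin{proof}
It suffices to find an element of $H\cap gKg^{-1}$ on which $\chi\ne1$. If $a_n<b_n$, take $u(X)$ with $X=\gamma\diag(0,\dots,0,\zeta)\gamma^{-1}$, where $\zeta\in\pp^{-1}$ and $\psi(\zeta)\neq1$. If $b_{i+1}-b_i<r$, choose a unit $\zeta$ with $\val(1-\zeta)\ge r-1$ and $\eta(\zeta)\ne1$. The map $p$ sending $f_i$ to $\zeta f_i$ and $f_{i+1}$ to $f_{i+1}+(1-\zeta)f_i$, and fixing the other $f_j$, preserves the triple \eqref{basis}. So we can take $\diag(p,p)$. If $a_i-a_{i+1}<r$, exchange the roles of $i$ and $i+1$.
\end{proof}

\section{Self-duality}\label{secdual}

For $\eta=1$ in characteristic zero, the next result is due to Jacquet and Rallis \cite{JR}. We need it in general and have not found a reference. The proof uses the method of Gelfand and Kazhdan \cite{GK}, which was applied to the uniqueness of Shalika models in \cite{Ni,Na}.

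\begin{proposition}\label{dual}
If $\tau$ is irreducible and $\Hom_S(\tau,\chi)\ne0$, then $\tau\simeq\tau^\vee\otimes\eta$.
\end{proposition}

Put $\varepsilon=\diag(1_n,-1_n)$ and $\theta(g)=\varepsilon g^{-1}\varepsilon$. The group $S$ is the centralizer of $\sx=\sm{0&1\\0&0}$. Hence $SgS$ is determined by the isomorphism class of the module $\mathcal M=F^m$ over $F\langle\sx,\sy\rangle/(\sx^2,\sy^2)$ on which $\sy$ acts as $g\sx g^{-1}$. The modules that occur are those on which each letter $l\in\{\sx,\sy\}$ has kernel equal to its image.

Choose a linear map $l'$ with $ll'+l'l=1$. For $b$ commuting with $l$, put $\tr_l(b)=\tr(l'b)$. This is independent of $l'$, because $b=l(l'b)+(l'b)l$. For $b=\sm{b_0&b_1\\0&b_0}$ we have $\tr_\sx(b)=\tr b_1$. If moreover $b^2=0$, then $b_0^2=0$ and $b_0b_1=-b_1b_0$, so $b_1b_0$ is nilpotent and
\begin{equation}\label{linear}
\chi(1+\zeta b)=\psi(\zeta\tr_\sx(b))\qquad(\zeta\in F).
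\end{equation}
Call $\mathcal M$, or the double coset, \emph{admissible} if $\tr_\sx(b)=\tr_\sy(b)$ for every module endomorphism $b$ with $b^2=0$.

\begin{lemma}\label{symmetric}
Every admissible double coset contains an element $g$ such that $\theta(g)=g\diag(h,h)$ with $\det h\det g=1$.
\end{lemma}

\begin{proof}
Admissibility passes to direct summands, and the conclusion passes to direct sums. So we may assume $\mathcal M$ indecomposable. The central element $\mathsf z=\sx\sy+\sy\sx$ is then invertible or nilpotent on $\mathcal M$. If it is invertible, then $\ker\sx\cap\ker\sy=0$, and the double coset contains some $g=\sm{0&a\\1&0}$. Take $h=-a^{-1}$.

Suppose that $\mathsf z$ is nilpotent. Let $k\geq1$ be the greatest length of a word in $\sx,\sy$ which is non-zero on $\mathcal M$. Let $l_0l_1\cdots l_k$ be an alternating word of length $k+1$, and put
\[
Z=l_1\cdots l_k+(-1)^kl_0\cdots l_{k-1}.
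\]
Up to sign, $Z$ does not depend on the choice of $l_0$. We claim that $Z\mathcal M=0$.

For any linear map $a$ of $\mathcal M$, put
\[
b=\sum_{j=1}^k(l_j\cdots l_k)\,a\,(l_0\cdots l_{j-1}).
\]
For each letter $l$, both $lb$ and $bl$ equal the sum of $(l_i\cdots l_k)a(l_0\cdots l_i)$ over those $i$ with $l_i=l$; the terms $i=0,k$ vanish. So $b$ is a module endomorphism. Next,
\[\tr_l(b)=\sum_{j=1}^k\tr(a\,l_0\cdots l_{j-1}\,l'\,l_j\cdots l_k).\]
In each term exactly one neighbour of $l'$ is the letter $l$, say $l_i$. If $0<i<k$, the two terms attached to $i$ add up to zero, since $ll'+l'l=1$ and $l_{i-1}l_{i+1}=0$. The single terms attached to $i=0$ and to $i=k$ are $\tr(a\,l_1\cdots l_k)$ and $\tr(a\,l_0\cdots l_{k-1})$. Therefore
\begin{equation}\label{traces}
\tr_{l_0}(b)-\tr_{l_1}(b)=\tr(aZ).
\end{equation}

Assume $Zv\ne0$ for some $v\in\mathcal M$, and choose $l_0$ so that $l_1\cdots l_kv\ne0$. Let $E$ be the span of the vectors $l_{2i}\cdots l_kv$ with $2\le 2i\le k$. Their images $l_{2i-1}\cdots l_kv$ under $l_1$ form a Jordan chain for $\mathsf z$, so $l_1$ is injective on $E$. As $l_1Zv=0$, we have $Zv\notin E$. Choose a linear form $f$ with $f(E)=0$ and $f(Zv)=1$, and let $a=f(\cdot)v$. Every term of $b^2$ has a factor $f(l_0\cdots l_{j-1}l_{j'}\cdots l_kv)$, whose argument lies in $E$. So $b^2=0$, and \eqref{traces} contradicts admissibility. This proves the claim.

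Thus $\mathcal M$ is a module over $A_k=F\langle\sx,\sy\rangle/(\sx^2,\sy^2,Z)$. This algebra has a basis consisting of the alternating words of length less than $k$, including $1$, and one word of length $k$. The coefficient of the last word is a Frobenius form. So $A_k$ is self-injective, and that word spans its socle. The socle does not kill $\mathcal M$, so $\mathcal M$ has a free submodule, which is a direct summand. Hence $\mathcal M\simeq A_k$ and $k=n$.

There is therefore at most one admissible indecomposable double coset with $\mathsf z$ nilpotent. Now let $g=\sm{1&0\\N&1}$ with $N$ regular nilpotent. It commutes with $\sx'=\sm{0&0\\1&0}$, so it is admissible. Its module has $\mathsf z=-\diag(N^2,N^2)$ and $\dim\mathcal M/(\sx\mathcal M+\sy\mathcal M)=1$, so it is indecomposable. Since $\theta(g)=g$ and $\det g=1$, we are done.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dual}]
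Let $J=\sm{0&1_n\\1_n&0}$. The automorphism $g\mapsto J\,{}^tg^{-1}J$ preserves $S$, inverts $\chi$, and carries $\tau$ to $\tau^\vee$ \cite{GK}. So there are non-zero $\Lambda\in\Hom_S(\tau,\chi)$ and $\Lambda'\in\Hom_S(\tau^\vee,\chi^{-1})$. The distribution $\mathcal D(g)=\Lambda(\tau(g)\Lambda')$ is non-zero, and $\mathcal D(sgs')=\chi(s)\chi(s')\mathcal D(g)$ for $s,s'\in S$. The distribution $\mathcal D^\theta(g)=\eta(\det g)\mathcal D(\theta(g))$ has the same equivariance.

The difference $\mathcal D-\mathcal D^\theta$ changes sign under this involution. For an algebraic action, a distribution with prescribed equivariance vanishes if no single orbit carries a non-zero one \cite[6.9, 6.15]{BZ1}. By \eqref{linear}, a double coset which is not admissible carries no equivariant distribution. By Lemma \ref{symmetric}, on an admissible one every equivariant distribution is fixed by the involution. Hence $\mathcal D=\mathcal D^\theta$. Smoothing on both sides gives a non-zero matrix coefficient common to $\tau$ and $\tau^\vee\otimes\eta$.
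\end{proof}

\section{Functionals on the mirabolic subgroup}\label{secmir}

We use the normalized functors $\Phi^-,\Psi^-$ and the derivatives $\sigma^{(k)}=\Psi^-(\Phi^-)^{k-1}\sigma$ of \cite{BZ2}. Let $S_j$ and $H_j$ be the analogues of $S$ and $H$ in $\GL_{2j}(F)$, with $S_0$ trivial. The following computation goes back to Matringe \cite{M2}; see also \cite{O}.

\begin{lemma}\label{deriv}
For every smooth representation $\sigma$ of $P$,
\[
\dim\Hom_H(\sigma,\chi)\le\sum_{j=0}^{n-1}\dim\Hom_{S_j}\bigl(|\det|^{\frac12}\sigma^{(m-2j)},\chi\bigr).
\]
\end{lemma}

\begin{proof}
The case $n=1$ is the definition of $\sigma^{(2)}$. For $n>1$, regard $\sigma$ as a sheaf on the dual $F^{m-1}$ of the unipotent radical $U$ of $P$. Equivariance under $H\cap U$ confines a functional to the points $(\ee_n,y)$, $y\in F^{n-1}$, which form one $H$-orbit. Move the $n$-th coordinate to position $m-1$. The stabilizer of $(\ee_n,0)$, modulo $U$, becomes
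\[
H'=\left\{\begin{pmatrix}h&X&*\\0&h&0\\0&0&1\end{pmatrix}:h\in\GL_{n-1}(F)\right\},
\]
with character $\chi=\eta(\det h)\psi(\tr Xh^{-1})$. Frobenius reciprocity gives $\Hom_H(\sigma,\chi)=\Hom_{H'}(\Phi^-\sigma,\chi)$, since the modulus $|\det h|$ of the orbit cancels the normalizing factor $|\det|^{1/2}$ of $\Phi^-$.

Now regard $\Phi^-\sigma$ as a sheaf on $F^{m-2}$. The entries $*$ confine a functional to the points $(0,y)$, $y\in F^{n-1}$, where $H'$ has two orbits. The orbit $y=0$ contributes $\Hom_{S_{n-1}}(|\det|^{1/2}\sigma^{(2)},\chi)$. The orbit $y\ne0$ contributes at most $\Hom_{H_{n-1}}((\Phi^-)^2\sigma,\chi)$, the modulus $|\det h|$ cancelling as before. We conclude by induction.
\end{proof}

\begin{proposition}\label{mirunique}
Let $\pi$ be irreducible and generic, with a Shalika functional $\Lambda\ne0$. Then $\Hom_H(\pi,\chi)=\mathbb C\Lambda$, and $\Lambda$ is non-zero on every $P$-submodule $V\subset\pi$ with $V^{(m)}\neq0$.
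\end{proposition}

\begin{proof}
We show that no irreducible subquotient $\tau$ of $\pi^{(m-2j)}$, $0<j<n$, has a Shalika functional after twisting by $|\det|^{1/2}$. Both claims then follow from Lemma \ref{deriv}, applied to $\pi$ and to $\pi/V$.

By \cite[\S9]{Z}, $\pi$ is a product of generalized Steinberg representations $\St(\mathfrak s_i)$, with pairwise unlinked segments $\mathfrak s_i$. Moreover, the cuspidal support of $\tau$ is a union of segments $\mathfrak s_i'$, possibly empty, obtained by removing elements from the lower end of $\mathfrak s_i$. By Proposition \ref{dual}, the collection of the $\mathfrak s_i$ is stable under $\mathfrak s\mapsto\mathfrak s^\vee\eta$. If $|\det|^{1/2}\tau$ had a Shalika functional, the same proposition would make the support of $\tau$ stable under $\varrho\mapsto|\det|^{-1}\varrho^\vee\eta$.

Choose $\mathfrak s_i$ longest among those with $\mathfrak s_i'\ne\emptyset$, and let $\varrho$ be its upper end. Then $|\det|^{-1}\varrho^\vee\eta$ lies in some $\mathfrak s_k'$. This element is immediately below the segment $\mathfrak s_i^\vee\eta$, which is not linked to $\mathfrak s_k$. So $\mathfrak s_k$ strictly contains $\mathfrak s_i^\vee\eta$, contrary to the choice of $i$.
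\end{proof}

\section{The open orbit}\label{secopen}

Let $B^-$ be the lower triangular Borel subgroup and $\mathcal I\subset K$ the corresponding Iwahori subgroup, to which we give volume $1$. For $x\in(\mathbb C^\times)^m$, let $I(x)$ be the representation obtained by normalized induction from the unramified character $\varpi^\lambda\mapsto x^\lambda$ of $B^-$. Let $\phi_K,\phi_w\in I(x)$ restrict on $K$ to the characteristic functions of $K$ and $\mathcal Iw\mathcal I$. Put $z_i=q^{i-(m+1)/2}x_i$, so that $z^\lambda=\delta^{1/2}(\varpi^\lambda)x^\lambda$.

Let $g=\sm{A&B\\C&D}\in G$ with $D$ invertible. Write $A'_i$ for the rows of the upper left block of $g^{-1}$, and $D'_i$ for the rows of $D^{-1}$. Define
\begin{align*}
\Delta_i&=\det(A'_1,\dots,A'_i,D'_1,\dots,D'_{n-i})&&(0\le i\le n),\\
V_i&=\det(A'_1,\dots,A'_{i-1},D'_1,\dots,D'_{n-i},\ee_n)&&(1\le i\le n).
\end{align*}
At $\xi$ these are all $\pm1$. Left translation by $u(X)\diag(p,p)\in H$ multiplies each of them by $\det p^{-1}$. Right translation by $b\in B^-$ multiplies $V_i/\Delta_i$ and $V_i/\Delta_{i-1}$ by the $i$-th and $(m+1-i)$-th diagonal entries of $b$. Also $\Delta_0=\det D^{-1}$ and $\Delta_n=\det D/\det g$. Hence the almost everywhere defined function
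\[
\mathcal F_x(g)=\psi(\tr BD^{-1})\,\eta\Bigl(\frac{\Delta_1\cdots\Delta_{n-1}}{V_1\cdots V_n}\Bigr)\prod_{i=1}^nz_i^{\val(V_i/\Delta_i)}z_{m+1-i}^{\val(V_i/\Delta_{i-1})}
\]
is $(H,\chi)$-equivariant on the left. On the right it transforms under $B^-$ by the unramified character $\varpi^\lambda\mapsto z^\lambda$.

The last product in $\mathcal F_x$ equals $z_n^{\val\det g}\prod_jY_j^{\val p_j(g)}$, where $(p_j,Y_j)$ runs over the $m$ pairs
\begin{equation}\label{pairs}
(\det D,\ z_n^{-2}),\qquad(V_i\det D,\ x_ix_{m+1-i})_{1\le i\le n},\qquad\Bigl(\Delta_i\det D,\ \frac q{x_ix_{m-i}}\Bigr)_{1\le i<n}.
\end{equation}
By Jacobi's formula for the minors of $D^{-1}$, the $p_j$ are regular functions on $\GL_m$ over $\oo$. So $\mathcal F_x$ is locally bounded on $G$ for $x$ in the open set $\mathcal U$ where all $|Y_j|<1$. This set is not empty. In fact, fix real numbers $\ell_i$, linearly independent over $\mathbb Q$ and close to $n+\frac14-i$. Then
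\begin{equation}\label{ray}
Y_j\to0\text{ for all }j\qquad\text{if}\quad x_i=N^{\ell_i},\quad N\to+\infty.
\end{equation}
For $x\in\mathcal U$ we obtain $\Lambda_x\in\Hom_H(I(x),\chi)$, given by
\[
\Lambda_x(g\cdot\phi)=\int_K\phi(k)\mathcal F_x(gk^{-1})\,dk.
\]

\begin{lemma}\label{small}
Suppose that $\lambda_i-\lambda_{i+1}\ge\max(r-1,0)$ for $i\ne n$, and that $\lambda_n-\lambda_{n+1}\ge-1$. Then $\Lambda_x(\xi\varpi^\lambda\cdot\phi_1)=\mathcal F_x(\xi)z^\lambda$, where $\mathcal F_x(\xi)=\pm1$ is independent of $x$.
\end{lemma}

\begin{proof}
Write $k\in\mathcal I$ as $ub$, with $b\in B^-\cap K$ and $u\equiv1\pmod\pp$ upper unipotent. Then $u'=\varpi^\lambda u\varpi^{-\lambda}$ is integral, and its diagonal blocks are $1$ modulo $\pp^{\max(r,1)}$. At $\xi u'$, therefore, $BD^{-1}$ is integral, and the $\Delta_i,V_i$ agree with their values at $\xi$ modulo $\pp^{\max(r,1)}$. So $\mathcal F_x(\xi\varpi^\lambda k)=\mathcal F_x(\xi)z^\lambda$.
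\end{proof}

\begin{lemma}\label{rankone}
Let $r=0$ and $i\ne n$. Put $\zeta=(x_ix_{m-i})^{-1}$ and $\zeta'=tx_{i+1}x_{m-i}$. Then
\[
\Lambda_x\bigl(\xi\cdot(\phi_1+\phi_{w_i})\bigr)=(q-1)\frac{1-tx_{i+1}/x_i}{(1-\zeta)(1-\zeta')}.
\]
\end{lemma}

\begin{proof}
We must integrate $\mathcal F_x(\xi k)$ over the parahoric subgroup $\mathcal I\cup\mathcal Iw_i\mathcal I$, of volume $q+1$. Use its Iwahori factorization $k=uk'b$. Here $u\equiv1\pmod\pp$ lies in the upper unipotent radical, $k'$ lies in the copy of $\GL_2(\oo)$ attached to $w_i$, and $b\in B^-\cap K$ can be dropped.

At $\xi uk'$ the matrix $BD^{-1}$ is integral, and all the $\Delta_j,V_j$ are units except possibly two. These are $\Delta_i,V_{i+1}$ if $i<n$, and $\Delta_{m-i},V_{m-i}$ if $i>n$. For fixed $u$ they are integral linear forms in the first row $(a,a')$ of $k'^{-1}$, congruent modulo $\pp$ to $\pm a$ and $\pm(a-a')$. By \eqref{pairs}, the corresponding $Y_j$ are $q\zeta$ and $q\zeta'$. Both forms are units on a set of volume $q-1$. Either one has valuation $d\ge1$ on a set of volume $(q-1)q^{-d}$, and there the other is a unit. The integral is thus
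\[
(q-1)\Bigl(1+\frac{\zeta}{1-\zeta}+\frac{\zeta'}{1-\zeta'}\Bigr)=(q-1)\frac{1-\zeta\zeta'}{(1-\zeta)(1-\zeta')}.\qedhere
\]
\end{proof}

\section{The functional equations}\label{secfe}

Let $\omega_i=(1^i,0^{m-i})$, and let $T_i$ be the Hecke operator of $K\varpi^{\omega_i}K$.

\begin{proposition}\label{spherical}
For every $x\in(\mathbb C^\times)^m$ there is an $H$-spherical function $\Omega_x$ on $G$ such that $T_i\Omega_x=q^{i(m-i)/2}e_i(x)\Omega_x$ for $1\le i\le m$ and, for $\lambda-r\kappa$ dominant,
\[
\Omega_x(\xi\varpi^\lambda)=\delta^{\frac12}(\varpi^\lambda)\cdot\begin{cases}R_\lambda(x)&\text{if }r=0,\\ s_{\lambda-r\kappa}(x)&\text{if }r>0.\end{cases}
\]
For generic $x\in\mathcal U$ it is proportional to $g\mapsto\Lambda_x(g\cdot\phi_K)$.
\end{proposition}

Here ``generic'' means outside a countable union of hypersurfaces.

\begin{proof}
The derivatives of $I(x)$ are filtered by principal series whose parameters are subsets of $x$. By Lemma \ref{deriv} and a comparison of central characters, $\dim\Hom_H(I(x),\chi)\le1$ off finitely many hypersurfaces.

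We apply Bernstein's theorem \cite[p.~127]{GPS}, \cite[\S7]{Sa1}. It says that a rational family of linear systems, on a space of countable dimension, which is uniquely solvable on a non-empty open set of parameters is uniquely solvable over the field of rational functions. Our system consists of $(H,\chi)$-equivariance and the normalization of Lemma \ref{small} at $\lambda=r\kappa$. So $\Lambda_x$ continues rationally in $x$, and Lemmas \ref{small} and \ref{rankone} remain true. Take $x$ generic. Then $I(x)$ is irreducible, so $\Lambda_x(g_*\cdot\phi_K)$ is a non-zero rational function for some $g_*$. Call it $\beta(x)^{-1}$, and put $\Lambda^0_x=\beta(x)\Lambda_x$.

Let $M_w:I(x)\to I(wx)$ be the intertwining operator preserving $\phi_K$. By uniqueness,
\begin{equation}\label{fe}
\Lambda^0_{wx}\circ M_w=\Lambda_x^0.
\end{equation}
Put $\mathsf c_{ij}=(1-tx_j/x_i)/(1-x_j/x_i)$ and $\mathsf c=\prod_{i<j}\mathsf c_{ij}$. By \cite[Theorem 3.4]{C}, if $l(w_iw)>l(w)$ then $M_{w_i}$ preserves $\phi_w+\phi_{w_iw}$, and
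\[
\mathsf c_{i,i+1}M_{w_i}\phi_w=(\mathsf c_{i,i+1}-1)\phi_w+t\phi_{w_iw}.
\]
Hence the vectors $M_{w^{-1}}\phi_{1,wx}$ form a basis of $I(x)^{\mathcal I}$, triangular with respect to the basis $(\phi_w)$. Expand $\phi_K=\sum_wd_w(x)M_{w^{-1}}\phi_{1,wx}$. Applying the $M_w$ shows that $d_w(x)=d_1(wx)$. Comparing coefficients of $\phi_{w_l}$ gives $d_1=q^{l(w_l)}\mathsf c$. By \eqref{fe} and Lemma \ref{small}, for $\lambda$ as in that lemma,
\begin{equation}\label{sum}
\Lambda_x^0(\xi\varpi^\lambda\cdot\phi_K)=\delta^{\frac12}(\varpi^\lambda)\sum_{w\in W}E(wx)(wx)^{\lambda-r\kappa+\rho},
\end{equation}
where $E(x)$ is a non-zero constant times $\beta(x)\mathsf c(x)x^{r\kappa-\rho}$.

Let $i=n$, or let $r>0$ and $i$ be arbitrary. The range of Lemma \ref{small} includes weights $\lambda$ for which $\lambda-r\kappa+\rho$ is fixed by $w_i$, and these fill a translate of a cone of full rank in that wall. For them \eqref{sum} vanishes, by Lemma \ref{vanish}. The characters $\mu\mapsto(wx)^\mu$ of the wall coincide only in the pairs $\{w,w_iw\}$. So linear independence of characters gives $E(w_ix)=-E(x)$. If $r>0$, then $E$ is antisymmetric, and the sum in \eqref{sum} is $E(x)\mathcal A(x^{\lambda-r\kappa+\rho})$.

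Let $r=0$. Since $\Theta$ is $w_n$-invariant, $E/\Theta$ changes sign under $w_n$. For $i\ne n$, equation \eqref{fe} and Lemma \ref{rankone} show that
\[\beta(x)\frac{1-tx_{i+1}/x_i}{(1-\zeta)(1-\zeta')}\]
is $w_i$-invariant. So is $\Theta/(1-\zeta)(1-\zeta')$, because the pairs $\{i,j\}$ and $\{i+1,j\}$ lie in different products of $\Theta$ only for $j=m-i$. It follows that $\beta\prod_{j<k}(1-tx_k/x_j)/\Theta$ is $w_i$-invariant. Up to a constant, $E/\Theta$ is this function divided by $\prod_{j<k}(x_j-x_k)$. Hence $E/\Theta$ is antisymmetric, and the sum in \eqref{sum} is $(E/\Theta)(x)\mathcal A(x^{\lambda+\rho}\Theta)$.

This proves the proposition for generic $x$. By Lemmas \ref{cartan} and \ref{vanish}, every value $\Omega_x(g)$ is a Laurent polynomial in $x$. The required properties are identities between such polynomials, so they hold for all $x$.
\end{proof}

\begin{lemma}\label{independent}
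We have $R_0=(1-t^ne_m)\prod_{i=1}^{n-1}(1-t^i)$. The polynomials $R_\lambda(x_1,\dots,x_{m-1},0)$, for $\lambda$ dominant with $\lambda_m=0$, are linearly independent.
\end{lemma}

\begin{proof}
The exponent of $x_i$ in $x^\rho\Theta$ is at most $\rho_i+m-1-\kappa_i\le m$. So $R_0$ has degree at most one in each variable, and $R_0=\sum_{k=0}^m c_ke_k$. For self-dual $x$ we know that $R_0(x)=\prod_{i=1}^n(1-t^i)$. Also $R_0(t^{-1/2}x)=0$, because in each term one of the $n$ pairs with product $q$ occupies positions with $i+j>m$. On the self-dual locus $e_k=e_{m-k}$, and $e_0,\dots,e_n$ are linearly independent. The second identity therefore gives $c_n=0$ and $c_{m-k}=-t^{n-k}c_k$ for $k<n$. The first then gives $c_k=0$ for $0<k<n$, and the value of $c_0$.

For the second claim take $\eta=1$ and $\lambda$ dominant. Each $p_j$ in \eqref{pairs} is a lowest weight vector for right translation, and is a unit at $\xi$. For $k\in K$, the function $p_j(\xi\,\cdot\,k)$ on the diagonal torus is thus an integral combination of characters, each of which differs from the weight of $p_j$ by a sum of positive roots. Hence
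\[\val p_j(\xi\varpi^\lambda k)\ge\val p_j(\xi\varpi^\lambda).\]
Equality holds for all $j$ on a subset of $K$ containing $\mathcal I$. On that subset $\det D$ has the least valuation among the maximal minors of the last $n$ columns, so $BD^{-1}$ is integral. By dominated convergence, $z^{-\lambda}\int_K\mathcal F_x(\xi\varpi^\lambda k)\,dk$ has a positive limit along \eqref{ray}.

All but countably many points of \eqref{ray} are generic, and $R_0$ has a positive limit because $\sum\ell_i<0$. By Proposition \ref{spherical}, $x^{-\lambda}R_\lambda(x)$ has a positive limit too. So $x^\lambda$ is the leading monomial of $R_\lambda$, when monomials $x^\mu$ are ordered by $\sum\ell_i\mu_i$. If $\lambda_m=0$, it survives on setting $x_m=0$.
\end{proof}

\section{Passage to the newvector}\label{secnew}

\begin{proof}[Proof of Theorem \ref{main}]
The vanishing statement is Lemma \ref{vanish}. By Lemma \ref{independent}, it remains to show that $\Omega|_P$ is a non-zero multiple of $\Omega_\alpha|_P$. The latter makes sense for all $\alpha\in\mathbb C^m$, since the values of $\Omega_x$ on $P$ are polynomials in $x$.

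\emph{Suppose first that $c>0$.} For $1\le i<m$, let $U_i$ be the Hecke operator of $P_0\varpi^{\omega_i}P_0$. Choose upper triangular representatives for $K\varpi^{\omega_i}K/K$, with diagonal entries $1$ or $\varpi$. Those with last entry $1$ represent $P_0\varpi^{\omega_i}P_0/P_0$, and the others have the form $\varpi p$ with $p\in P$. For $g\in P$, therefore,
\[
T_i\Omega_x(g)=U_i\Omega_x(g)+x_1\cdots x_m\sum_p\Omega_x(gp).
\]
Setting $x_m=0$ gives
\begin{equation}\label{eigen}
U_i\Omega_x=q^{i(m-i)/2}e_i(x)\,\Omega_x\quad\text{on }P\qquad(x_m=0).
\end{equation}

The same reasoning applies to Shintani's Whittaker function $\mathcal W_x$, whose value at a dominant $\varpi^\lambda$ is $\delta^{1/2}(\varpi^\lambda)s_\lambda(x)$. The theorem of Matringe and Miyauchi \cite[Corollary 3.2]{M1}, \cite[Theorem 4.1]{Mi} says that the Whittaker function of $v$ restricts on $P$ to a non-zero multiple of $\mathcal W_\alpha$. Restriction to $P$ is injective on the Whittaker model \cite{BZ2}. So $U_iv=q^{i(m-i)/2}e_i(\alpha)v$, as is also known from \cite{KY}. Thus $\Omega|_P$ satisfies \eqref{eigen} with $x=\alpha$.

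Fix $\lambda$ with $\lambda-r\kappa$ dominant. On $x_m=0$ the value $\Omega_x(g_{r\kappa})$ is a non-zero constant, and $\Omega_x(g_\lambda)$ is a symmetric polynomial. By \eqref{eigen} there is a polynomial $\mathcal P_\lambda$ in the $U_i$ such that the linear form
\[
\Omega'\longmapsto\Omega'(g_\lambda)-(\mathcal P_\lambda\Omega')(g_{r\kappa}),
\]
defined on all $H$-spherical functions on $PK$, kills every $\Omega_x$ with $x_m=0$. By Lemmas \ref{cartan} and \ref{vanish}, this form is a finite linear combination of evaluations at points $g_\mu$ with $\mu-r\kappa$ dominant. The polynomials $\Omega_x(g_\mu)|_{x_m=0}$ are linearly independent: by Lemma \ref{independent} if $r=0$, and because they are multiples of distinct Schur polynomials if $r>0$. So the form is zero. Applying it to $\Omega$ shows that $\Omega|_P$ is a multiple of $\Omega_\alpha|_P$.

The $P$-module $V$ generated by $v$ has $V^{(m)}\ne0$, because $\mathcal W_\alpha(1)\ne0$. By Proposition \ref{mirunique}, $\Lambda|_V\ne0$. So the multiple is not zero.

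\emph{Now suppose that $c=0$.} Proposition \ref{dual} forces $\eta=1$ and makes $\alpha$ stable under inversion. The central character is trivial, so $\alpha$ can be ordered to be self-dual. For self-dual $x$, formula \eqref{selfdual} shows that $\Omega_x(\diag(g_1,g_2))$ depends only on the relative position of the lattices $L_1,L_2$ in \eqref{basis}. Hence $\Omega_x$ is $(S,\chi)$-equivariant.

A right $K$-invariant, $(S,\chi)$-equivariant function is determined by its values at the elements $\diag(\varpi^\mu,1_n)$, with $\mu$ a partition. For $\Omega_x$ these values are linearly independent functions on the self-dual locus, and $\Omega_x(1)$ is a non-zero constant there. The preceding argument, with the $T_i$ in place of the $U_i$, shows that $\Omega$ is a multiple of $\Omega_\alpha$. The multiple is not zero because $v$ generates $\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{test}]
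We use the usual comparison with the Godement--Jacquet integral; compare \cite{Hu,O}. By the formula for the Hecke series of $\GL_m$ \cite[Chapter V]{Mac2}, the sum of $\Omega_x(g)$ over the cosets $gK$ of integral matrices with $\val\det g=d$ is $q^{d(m-1)/2}h_d(x)\Omega_x(1)$.

Take representatives $g=\sm{g_1&X\\0&g_2}$, with $X\in\Mat_n(\oo)/g_1\Mat_n(\oo)$. The factor $\psi(\tr Xg_2^{-1})$ makes the sum over $X$ vanish unless $g_2\in\GL_n(\oo)$. In that case there are $q^{nd}$ equal terms. So
\[
\sum_{g_1}\Omega_x(\diag(g_1,1))=q^{-d/2}h_d(x)\Omega_x(1),
\]
where $g_1$ runs over the integral matrices with $\val\det g_1=d$, modulo $\GL_n(\oo)$. This polynomial identity holds at $x=\alpha$. Finally, $\Omega(\diag(g_1,1))=0$ unless $g_1$ is integral, by invariance under $u(\Mat_n(\oo))$. Summing over $d$ gives the result.
\end{proof}

\section{A remark on the other cells}\label{secremark}

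Let $\pi$ be generic with $c\ge1$. There are $c+1$ double cosets in $Q\backslash G/K_0(c)$, and Theorem \ref{main} concerns the closed one modulo $\pp^c$, namely $QK_0(c)$. It also applies to $QJK_0(c)$, where $J=\sm{0&1_n\\1_n&0}$. Indeed, put $d=\diag(\varpi^c,\dots,\varpi^c,1)$ and
\[
\Omega^\vee(g)=\Omega(J\,{}^tg^{-1}d).
\]
This function is $(S,\chi^{-1})$-equivariant, is right $K_1(c)$-invariant, and generates $\pi^\vee$. It is therefore the Shalika function of a newvector of $\pi^\vee$. The theorem gives it on $QK_0(c)$, and so gives $\Omega$ on $QJK_0(c)$, up to one further non-zero constant.

When $c=1$ these two cells cover $G$. If also $\eta=1$, the constant is found as follows. The sum of $\pi(k)v$ over $K/K_0(1)$ is $K$-fixed, hence zero. The group $S\cap K$ has two orbits on $K/K_0(1)$, represented by $1$ and $J$, and their sizes are in the ratio $1:q^n$. Hence
\[
\Omega^\vee(d)=\Omega(J)=-q^{-n}\Omega(1)\ne0.
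\]
Since $d\in P$, this fixes the constant, and $\Omega$ is known on the whole group.

For $c\ge2$ we do not compute $\Omega$ on the remaining $c-1$ cells. No formula involving only the $L$- and $\epsilon$-factors of $\pi$ can do so in general. To see this, let $\mu$ be a ramified unitary character, and consider
\[
\pi_z=\mu|\cdot|^z\times\mu^{-1}|\cdot|^{-z}\times1\times\dots\times1\qquad(z\in i\mathbb R).
\]
These representations are irreducible and generic. They have Shalika functionals with $\eta=1$, because that property holds for generic representations of $\operatorname{PGL}_2$ and is preserved by parabolic induction \cite{M3}. Their conductors, $L$-factors and $\epsilon$-factors are independent of $z$. But $\Omega$ generates $\pi_z$, so the line $\mathbb C\Omega$ varies with $z$.

\end{document}
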